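\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathbf{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sK}{\mathsf{K}}
\DeclareMathOperator{\diver}{div}

\title[Loss of uniqueness in nonlinear viscoelasticity]{Frame-indifferent viscous stresses and loss of uniqueness in nonlinear viscoelasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Kelvin-Voigt solids without strain gradients in dimension $d\ge2$, with or without inertia. The viscous potential is the standard frame-indifferent one, a quadratic form in the rate of the Cauchy-Green tensor. We prove that the initial-boundary value problem does not determine the motion. For every smooth stored energy, viscosity tensor and reference motion, an arbitrarily small change of the body force produces a continuum of solutions with the same data. The added force is smooth in time with values in $L^q$ for all $q<d$. The solutions are bi-Lipschitz, and their deformation gradients stay uniformly as close to the reference one as we wish. The result is sharp in two respects: uniqueness holds if the strain rate of one solution is exponentially integrable, and it holds for short times if the force lies in $L^q$ with $q>d$. Our main tool is a parametric instability of laminates under small cycles of strain.
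\end{abstract}

\maketitle

\section{Introduction}

In a Kelvin-Voigt solid, the stress is the sum of an elastic part, which depends on the strain, and a viscous part, which also depends on the strain rate. For a body with reference configuration $\Omega\subset\R^d$ and density $\rho\ge0$, the deformation $y$ under a body force $f$ obeys
\begin{equation}\label{eq:main}
\rho\,\partial_t^2y-\diver\big(\partial_FW(x,\nabla y)+\partial_{\dot F}R(x,\nabla y,\partial_t\nabla y)\big)=f\qquad\text{in }[0,T]\times\Omega .
\end{equation}
The value $\rho=0$ gives the quasistatic model. A superimposed rigid motion must not dissipate energy. Hence the potential $R$ can depend on $(F,\dot F)$ only through $\bC=F^TF$ and $\dot\bC=\dot F^TF+F^T\dot F$, see {\sc Antman} \cite{Antman}. We consider the usual choice, a positive definite quadratic form in $\dot\bC$.

Existence and uniqueness for properly formulated dynamic theories of this kind are on {\sc Ball}'s list of open problems \cite{Ball}. Let us recall what is known. If frame-indifference of the viscous stress is given up, then weak solutions exist for large data, and they are unique under Lipschitz and monotonicity conditions, see \cite{FD,Tvedt}. Such conditions conflict with frame-indifference \cite{Demoulini,Sengul}. For frame-indifferent stresses, there are unique regular solutions for short times or near stable equilibria \cite{LM,PF}. In one dimension there is a global theory, including stability estimates \cite{AS,MOS,MS}. For large data in higher dimensions, one adds a second gradient to the energy, which confines the deformations to a bounded set of $W^{2,p}$ with $p>d$. This route was taken in \cite{FK,MR} and, for power-law viscosities, by {\sc Machill} \cite{Machill}, whose article is our starting point. See \cite{BFHKM} for a recent account.

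These results leave open whether \eqref{eq:main} itself determines the motion once we leave the classical regime. One might hope that the only difficulties come from extreme strains, where $W$ is singular and Korn's inequality degenerates. For the non-invariant viscous stress $\partial_t\nabla y$ this is so: bi-Lipschitz solutions are unique for every force in $L^2(0,T;H^{-1})$, see Remark~\ref{rem:selection}.

Our first main theorem shows that the frame-indifferent model behaves differently. Starting from any smooth data, there are arbitrarily small perturbations of the force for which \eqref{eq:main} has a continuum of bi-Lipschitz solutions. For $d=3$, the force is smooth in time with values in $L^2(\Omega)$, and the solutions belong to $H^1(0,T;H^2(\Omega))$. If the body starts from rest in its reference configuration, the strains are uniformly as small as we like. The stored energy plays no role, so no convexity or growth condition on $W$ can restore uniqueness. To our knowledge, this is the first example of nonuniqueness for this model. Our second main theorem shows that the example sits at the threshold, with regard to both the strain rate and the force.

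We now describe the mechanism. Consider a thin layer with normal $n$ in which $F=\Id+c(t)\otimes n$, and let $S$ be the viscous second Piola-Kirchhoff stress. A small perturbation $a\otimes n$ of $F$ that leaves the viscous traction unchanged satisfies
\[
\sA\,\dot b=-(n\cdot Sn)\,\bC^{-1}b,\qquad b=F^Ta,
\]
where $\sA$ is a fixed positive definite matrix. The right-hand side is the geometric stiffness imposed by frame-indifference. If $c$ runs once around a small closed loop, then $b$ is multiplied by a matrix which has an eigenvalue larger than one. A ball filled with many such layers and cycled many times therefore acts as an amplifier. It turns a weak incident strain into a strong dipole field, although the driving strain is small throughout. We place such amplifiers in disjoint balls $B_k$ of radius proportional to $2^{-k}$, and we run $B_k$ just after $B_{k+1}$. Infinitely many of them fit into any initial time interval. A perturbation that is zero at time zero can then climb through the chain and reach a finite size.

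The use of a singular force to sustain an unstable background is due to {\sc Vishik} \cite{Vishik} for the Euler equations. It was carried over to the Navier-Stokes equations in \cite{ABC}, see also \cite{JS}. There the instability is inertial, whereas ours is purely viscous. That a non-reciprocal cycle has a net effect in a viscous medium is familiar from the theory of swimming \cite{Purcell,SW}. Passing a signal through a designed sequence of scales is in the spirit of \cite{Tao}, and the homogenization of layers is classical \cite{FM}. The uniqueness theorem adapts the idea of {\sc Yudovich} \cite{Yudovich}.

Two limitations should be noted. Our force depends on time and is singular at one point of space-time, so uniqueness under dead loads is not decided here. Moreover, among the potentials of \cite{Machill} we only treat the quadratic ones.

The article is organized as follows. Section~\ref{sec:model} contains the model and the main results. In Section~\ref{sec:cycles} we build the amplifier. Section~\ref{sec:construction} assembles the chain and proves nonuniqueness. Uniqueness is the subject of Section~\ref{sec:unique}.

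\subsection*{Notation}
We write $\Id$ for the identity matrix, $GL^+(d)$ for the matrices with positive determinant, and $B$ for the open unit ball of $\R^d$. The tensor product is defined by $(a\otimes b)v=(b\cdot v)a$. A dot denotes a time derivative. Target spaces are omitted from the notation for function spaces, and $H^{-1}$ is the dual of $H^1_0(\Omega)$. Constants denoted by $C$ may change from line to line.

\section{The model and main results}\label{sec:model}

\subsection{The variational setting}
Let $d\ge2$ and $\rho\ge0$, and let $\Omega\subset\R^d$ be a bounded domain with smooth boundary.

\subsection*{Elastic energy}
We only assume that $W\in C^\infty(\overline\Omega\times GL^+(d))$. In particular, $W$ may be frame-indifferent and polyconvex, and it may blow up as $\det F\to0$.

\subsection*{Dissipation mechanism}
Let $\bD(x)$ be a symmetric positive definite linear map on $\R^{d\times d}_{\rm sym}$, depending smoothly on $x\in\overline\Omega$. We set
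\[
R(x,F,\dot F)=\tfrac14\,\bD(x)\dot\bC:\dot\bC .
\]
This includes the potentials $\frac12|A(x)\dot\bC|^2$ of \cite{Machill} with smooth $A$. The viscous stress and its derivative with respect to $F$ are denoted by
\[
\bA(x,F)\dot F:=\partial_{\dot F}R=F\,\bD(x)\dot\bC,\qquad
\bB(x,F,\dot F)G:=\frac{\rm d}{{\rm d}s}\Big|_{s=0}\bA(x,F+sG)\dot F .
\]
Note that $\bB$ is linear in $\dot F$.

\subsection*{State space}
A \emph{motion} is a map $y\in H^1(0,T;H^1(\Omega))$ such that the deformations $y(t)$ are orientation-preserving and bi-Lipschitz, with a constant independent of $t$. It is called \emph{smooth} if it belongs to $C^\infty([0,T]\times\overline\Omega)$.

\subsection{Equations of nonlinear viscoelasticity}

\begin{definition}[Weak solutions]\label{def:weak}
Let $f\in L^2(0,T;H^{-1})$. A motion $y$ is a weak solution if $\rho\,\partial_t^2y\in L^2(0,T;H^{-1})$ and \eqref{eq:main} holds in this space. Two motions $y$, $\tilde y$ have the same data if $w=\tilde y-y$ belongs to $H^1(0,T;H_0^1(\Omega))$ and satisfies $w(0)=0$ and $\rho\,\partial_tw(0)=0$.
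\end{definition}

We fix a smooth motion $y_*$ on $[0,1]$ and denote by $f_*$ the force for which it solves \eqref{eq:main}. The simplest example is a clamped homogeneous body at rest, where $y_*(t,x)=x$ and $f_*=0$.

\subsection{Main results}

\begin{theorem}[Nonuniqueness]\label{thm:non}
Let $\eps>0$ and $p\in(d,\infty)$. There exist $T\in(0,\eps)$, $\sigma_0>0$, a force $g$, and weak solutions $(y^\sigma)_{|\sigma|\le\sigma_0}$ of \eqref{eq:main} on $[0,T]$ with $f=f_*+g$, all with the same data as $y_*$, such that the following holds.
\begin{itemize}
\item[(i)] If $\sigma\ne\sigma'$, then $y^\sigma$ and $y^{\sigma'}$ differ on every interval $(0,t)$.
\item[(ii)] The force $g$ vanishes for $t\notin(0,T)$ and is smooth on $\R\times\overline\Omega$ except at one point. It belongs to $C^\infty(\R;L^q(\Omega))$ for all $q<d$. For any given $j\in\mathbb N$ and $q<d$, we can arrange that $\|g\|_{C^j(\R;L^q)}\le\eps$.
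\item[(iii)] We have $|\nabla y^\sigma-\nabla y_*|\le\eps$ on $[0,T]\times\Omega$. Moreover, $y^\sigma\in H^1(0,T;W^{2,q}(\Omega))$ for all $q<d$, and $y^\sigma-y^0\in H^1(0,T;W^{2,p}(\Omega))$.
\item[(iv)] The solution $y^0$ is smooth for $t>0$, and
\[
\sup_{0<t\le T}\int_\Omega\exp\big(|\partial_t\nabla y^0(t)|^{\vartheta}\big)\di x<\infty\qquad\text{for every }\vartheta\in(0,1).
\]
\end{itemize}
\end{theorem}

The next theorem shows that $\vartheta=1$ is impossible in (iv), and that $q>d$ is impossible in (ii).

\begin{theorem}[Uniqueness]\label{thm:uni}
\begin{itemize}
\item[(i)] Let $y$ and $\tilde y$ be weak solutions with the same force and the same data. Suppose that $|\partial_t\nabla y(t,x)|\le m(t)+h(t,x)$, where $m\in L^2(0,T)$ and $e^{ah}\in L^1((0,T)\times\Omega)$ for some $a>0$. Then $\tilde y=y$.
\item[(ii)] Let $f\in L^2(0,1;L^q(\Omega))$ for some $q\in(d,\infty)$. If $T>0$ is small enough, there is exactly one weak solution on $[0,T]$ with the same data as $y_*$.
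\end{itemize}
\end{theorem}

\begin{rem}\label{rem:selection}
\normalfont
If the boundary values do not depend on time, then $\partial_ty$ is an admissible test function. Hence every weak solution satisfies the energy-dissipation balance with equality, and this balance does not select among the $y^\sigma$. If the viscous stress is replaced by $\partial_t\nabla y$, the proof of Theorem~\ref{thm:uni}(i) works with $m=h=0$ and without any assumption on the strain rate. In that model all weak solutions are unique.
\end{rem}

\section{Cycles of strain}\label{sec:cycles}

In this section $\bD$ is constant, and we work on $\R^d$ with the linearization of the purely viscous equation.

\subsection{Definitions}
Put $\bA_0:=\bA(\Id)$. For $\xi\neq0$, the acoustic tensor
\[
\sA(\xi)a:=\big(\bA_0(a\otimes\xi)\big)\xi=\big(\bD(a\otimes\xi+\xi\otimes a)\big)\xi
\]
is symmetric and positive definite. Let $\mathcal H\subset L^2(\R^d;\R^{d\times d})$ be the closure of the gradients of test functions, and let $\mathcal P$ be the orthogonal projection onto $\mathcal H$. By Korn's inequality, $\bA_0$ is coercive on $\mathcal H$. We fix any $\eps_0>0$ so small that $\bA(F(\cdot))$ is uniformly coercive on $\mathcal H$ whenever $|F-\Id|\le\eps_0$.

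For $\Xi\in L^2$, let $\mathcal G\Xi$ be the unique $Z\in\mathcal H$ with $\mathcal P(\bA_0Z-\Xi)=0$. In Fourier variables,
\begin{equation}\label{eq:G}
\widehat{\mathcal G\Xi}(\xi)=\big(\sA(\xi)^{-1}\widehat\Xi(\xi)\,\xi\big)\otimes\xi .
\end{equation}
Away from the support of $\Xi$, the field $\mathcal G\Xi$ is the convolution of $\Xi$ with a kernel $\sK$, which is smooth on $\R^d\setminus\{0\}$ and homogeneous of degree $-d$.

\begin{definition}[Cycles]\label{def:cycle}
A cycle is a map $U\in C_c^\infty((0,1)\times B;\R^d)$ with $|\nabla U|\le\eps_0$. Put $F=\Id+\nabla U$. Given an incident field $G\in L^2(B;\R^{d\times d})$, let $Z\in C^1([0,1];\mathcal H)$ be the solution of
\begin{equation}\label{eq:lin}
\mathcal PQ=0,\qquad Q:=\bA(F)\dot Z+\bB(F,\dot F)(G+Z),\qquad Z(0)=0 .
\end{equation}
The source generated by $G$ is $\mathcal SG:=\int_0^1(\bA_0\dot Z-Q)\di t$.
\end{definition}

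By coercivity, \eqref{eq:lin} is a linear ordinary differential equation in $\mathcal H$. The source is supported in $B$, and $Z(1)=\mathcal G\mathcal SG$. The equation is invariant under reparametrization of time, so we may use any other interval in place of $[0,1]$.

\subsection{A single layer}
Let $n$ be a unit vector, let $c\in C_c^\infty((0,1);\R^d)$ be small, and put $F=\Id+c\otimes n$. For a matrix $G_0$, consider the ordinary differential equation
\begin{equation}\label{eq:layer}
Qn=0,\qquad Q:=\bA(F)\dot G+\bB(F,\dot F)G,\qquad G=G_0+a(t)\otimes n,\qquad a(0)=0 .
\end{equation}
It defines two linear maps on $\R^{d\times d}$, the monodromy and the output,
\[
\mathcal MG_0:=G(1),\qquad\mathcal OG_0:=\int_0^1(\bA_0\dot G-Q)\di t .
\]

\begin{lemma}[Instability of a layer]\label{lem:layer}
One can choose $n$ and $c$, with $|c|\le\eps_0/2$, such that the following holds.
\begin{itemize}
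\item[(i)] The map $\mathcal M$ has an algebraically simple eigenvalue $\lambda>1$, and all other eigenvalues have smaller modulus.
\item[(ii)] Write the corresponding spectral projection as $G\mapsto\ell(G)G_*$, and put $\Sigma:=\mathcal OG_*$. Then $\ell(\sK(x_0)\Sigma)\ne0$ for some unit vector $x_0$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1 (Choice of the loop):}
Let $n$ maximize $\bD(n\otimes n):(n\otimes n)$ on the unit sphere. Then $n$ is an eigenvector of $\sA:=\sA(n)$, say $\sA n=\alpha n$. Let $m\perp n$ be another unit eigenvector, $\sA m=\beta m$. Replacing $m$ by $-m$ if necessary, we may assume that
\begin{equation}\label{eq:sign}
m\cdot\sA(m)^{-1}n\ge0 .
\end{equation}
Choose $\gamma\in C_c^\infty((0,1);\operatorname{span}\{n,m\})$ with
\begin{equation}\label{eq:area}
\int_0^1\gamma\otimes\dot\gamma\di t=m\otimes n-n\otimes m ,
\end{equation}
and take $c=\eta\gamma$ for small $\eta>0$. We write $\mu:=\sqrt{\alpha/\beta}$ and $G_{uv}:=u\cdot Gv$.

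With $E:=F^TG+G^TF$ we have $Q=G\,\bD\dot\bC+F\,\bD\dot E$. A direct computation gives
\begin{align*}
\bC&=\Id+\hat c\otimes n+n\otimes\hat c, & \hat c&:=c+\tfrac12|c|^2n,\\
E&=G_0+G_0^T+b\otimes n+n\otimes b, & b&:=F^Ta+G_0^Tc .
\end{align*}
Therefore $Qn=0$ is equivalent to
\begin{equation}\label{eq:b}
\sA\dot b=-F^{-1}G\,\sA\dot{\hat c}.
\end{equation}
At $t=0$ and $t=1$ we have $F=\Id$ and $b=a$.

\emph{Step 2 (Monodromy):}
From \eqref{eq:b} we get $b=-\eta\sA^{-1}G_0\sA\gamma+O(\eta^2)$. Hence
\[
a=-\eta L\gamma+O(\eta^2),\qquad L:=\sA^{-1}G_0\sA+G_0^T,
\]
and $F^{-1}G=G_0-\eta\,\gamma\otimes G_0^Tn-\eta\,L\gamma\otimes n+O(\eta^2)$. We integrate \eqref{eq:b} over $(0,1)$. The constant term $G_0$ does not contribute because $\hat c$ is a closed loop. By \eqref{eq:area},
\[
\sA a(1)=\eta^2\mathcal JG_0+O(\eta^3),\qquad
\mathcal JG:=\alpha G_{nn}m-\beta G_{nm}n+\alpha\big(\beta\sA^{-1}Gm+G^Tm\big).
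\]
Thus $\mathcal M=I+\eta^2\mathcal C+O(\eta^3)$, where $\mathcal CG:=(\sA^{-1}\mathcal JG)\otimes n$.

The range of $\mathcal C$ consists of matrices $v\otimes n$, and
\[
\mathcal C(v\otimes n)=\big((v\cdot m)n+\mu^2(v\cdot n)m\big)\otimes n .
\]
So the nonzero eigenvalues of $\mathcal C$ are $\pm\mu$, and they are simple. An eigenvector for $\mu$ is $a_*\otimes n$ with $a_*:=n+\mu m$. Since
\[
n\cdot\mathcal JG=\alpha G_{mn},\qquad m\cdot\mathcal JG=\alpha(G_{nn}+2G_{mm}),
\]
the functional
\[
\ell_0(G):=\tfrac12\big(G_{nn}+2G_{mm}+\mu^{-1}G_{mn}\big)
\]
satisfies $\ell_0\circ\mathcal C=\mu\ell_0$ and $\ell_0(a_*\otimes n)=1$. Perturbation theory now yields (i) for small $\eta$, with $\lambda=1+\eta^2\mu+O(\eta^3)$. We can normalize so that $\ell\to\ell_0$ and $G_*\to a_*\otimes n$ as $\eta\to0$. Moreover, $G_*$ has the form $v\otimes n$, since it lies in the range of $\mathcal M-I$.

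\emph{Step 3 (Output):}
We have $F\,\bD\dot E=\bD\dot E+c\otimes\sA\dot b$ and $\bD(E(1)-E(0))=\bA_0(G(1)-G_0)$. Consequently,
\[
\mathcal OG_0=-\int_0^1\big(G\,\bD\dot\bC+c\otimes\sA\dot b\big)\di t .
\]
For $G_0=v\otimes n$ we have $G\,\bD\dot\bC=(v+a)\otimes\sA\dot{\hat c}$ and $\sA\dot b=-\eta\alpha(n\cdot\dot\gamma)v+O(\eta^2)$. Using \eqref{eq:area} again, we find
\[
\eta^{-2}\mathcal O(v\otimes n)=\alpha Lm\otimes n-\beta Ln\otimes m+\alpha\,m\otimes v+O(\eta).
\]
For $v=a_*$ one computes $Lm=\mu n$ and $Ln=2n+\mu^3m$. As $\beta\mu^3=\alpha\mu$, it follows that
\[
\eta^{-2}\Sigma\to\Sigma_0:=\alpha\mu\,n\otimes n+\alpha\,m\otimes n-2\beta\,n\otimes m\qquad\text{as }\eta\to0 .
\]

Consider $s_0(\xi):=\ell_0\big((\sA(\xi)^{-1}\Sigma_0\xi)\otimes\xi\big)$. Since $\Sigma_0n=\mu\sA a_*$ and $\Sigma_0m=-2\beta n$, we obtain from \eqref{eq:sign}
\[
s_0(n)=\mu>0,\qquad s_0(m)=-2\beta\,m\cdot\sA(m)^{-1}n\le0 .
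\]
Hence, for small $\eta$, the function $s(\xi):=\ell\big((\sA(\xi)^{-1}\Sigma\xi)\otimes\xi\big)$ is not constant. By \eqref{eq:G}, its inverse Fourier transform equals $\ell(\sK\Sigma)$ away from the origin. If this vanished identically, $s$ would be a bounded polynomial and thus constant. This proves (ii).
\end{proof}

\subsection{Amplification by laminates}
From now on, $n$, $c$, $\lambda$, $\ell$, $\Sigma$ and $x_0$ are those of Lemma~\ref{lem:layer}. We fix $p>d$ and put $V:=W^{1,p}(B;\R^{d\times d})$.

\begin{proposition}[Amplifier]\label{prop:amp}
For all $r>0$ and $\Gamma_0>0$, there exist a cycle and a number $\Gamma\ge\Gamma_0$ such that
\begin{equation}\label{eq:amp}
\Big|\int_B\big(\Gamma^{-1}\mathcal SG-\ell(G)\Sigma\big):\Psi\di x\Big|\le r\,\|G\|_V\|\Psi\|_{C^1(\overline B)}
\end{equation}
for all $G\in V$ and $\Psi\in C^1(\overline B;\R^{d\times d})$.
\end{proposition}

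\begin{proof}
We extend $c$ periodically and work on the time interval $[0,N]$, where $N:=\lceil\theta^{-1/2}\rceil$ and $\theta\in(0,\frac12)$ is small. We first study a homogenized laminate in which the layers of Lemma~\ref{lem:layer} have volume fraction $\theta$. Then we approximate it by cycles.

\emph{Step 1 (The homogenized system):}
Put $\theta':=\theta/(1-\theta)$, $F_1:=\Id+c\otimes n$ and $F_2:=\Id-\theta'c\otimes n$. The unknowns are $Z(t)\in\mathcal H$ and $a(t)\in L^2(B;\R^d)$, both zero at $t=0$. In $B$ we define
\begin{gather*}
Y:=G+Z,\qquad G_1:=Y+a\otimes n,\qquad G_2:=Y-\theta'a\otimes n,\\
Q_i:=\bA(F_i)\dot G_i+\bB(F_i,\dot F_i)G_i .
\end{gather*}
Let $\overline Q:=\theta Q_1+(1-\theta)Q_2$ in $B$, and $\overline Q:=\bA_0\dot Z$ outside $B$. The system is
\begin{equation}\label{eq:hom}
(Q_1-Q_2)n=0\ \text{ in }B,\qquad\mathcal P\overline Q=0 .
\end{equation}
Its second equation says that $Z=\mathcal G\Xi$, where $\Xi(0)=0$ and
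\begin{equation}\label{eq:Xi}
\dot\Xi:=\bA_0\dot Z-\overline Q=\mathbf 1_B\Big(\theta(\bA_0\dot G_1-Q_1)+(1-\theta)(\bA_0\dot G_2-Q_2)\Big).
\end{equation}
Since $F_2-\Id$ and $\dot F_2$ are $O(\theta)$, we have $|\bA_0\dot G_2-Q_2|\le C\theta(|\dot G_2|+|G_2|)$.

For $\theta=0$ the system reduces to $\dot Y=0$ and the layer equation \eqref{eq:layer} for $G_1$ at each point. For small $\theta$ we can therefore solve for $(\dot Y,\dot a)$ by a Neumann series. This gives a linear equation for $(Y,a)$ in $L^2(B)\times L^2(B)$ with $1$-periodic coefficients, which differ from those for $\theta=0$ by $O(\theta)$ in the operator norm. In the variables $(Y,G_1)$, its period map is thus an $O(\theta)$ perturbation of $(Y,G_1)\mapsto(Y,\mathcal MG_1)$. By Lemma~\ref{lem:layer}(i), the latter has norm $\lambda$ with respect to a suitable equivalent norm. For integers $i\le N$ we have $(\lambda+C\theta)^i-\lambda^i\le Ci\theta\lambda^i$. With all norms taken in $L^2(B)$, this yields
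\[
\|Y(i)-G\|+\|G_1(i)-\mathcal M^iG\|\le Ci\theta\lambda^i\|G\| .
\]

On $[i,i+1]$ we have $\|G_2\|+\|\dot G_2\|\le C(\|Y(i)\|+\theta\|a(i)\|)$. So \eqref{eq:Xi} gives
\[
\|\Xi(i+1)-\Xi(i)-\theta\,\mathcal OG_1(i)\|\le C\big(\theta\|Y(i)\|+\theta^2\|a(i)\|\big).
\]
Summing over $i<N$, we arrive at
\[
\Big\|\Xi(N)-\theta\sum_{i<N}\mathcal O\mathcal M^iG\Big\|\le C\big(N\theta+N\theta^2\lambda^N\big)\|G\| .
\]
Let $\Gamma:=\theta\lambda^N/(\lambda-1)$. As $\theta\to0$, we have $\Gamma\to\infty$ and $N\theta\to0$. Moreover, $\theta\Gamma^{-1}\sum_{i<N}\mathcal O\mathcal M^i$ converges to $\ell(\cdot)\Sigma$ by Lemma~\ref{lem:layer}(i). We can thus fix $\theta$ such that $\Gamma\ge\Gamma_0$ and such that \eqref{eq:amp} holds with $\Xi(N)$ in place of $\mathcal SG$ and $r/2$ in place of $r$.

\emph{Step 2 (Approximation by cycles):}
Let $h$ be the $1$-periodic function which equals $1$ on $(0,\theta)$ and $-\theta'$ on $(\theta,1)$. It has mean zero. Put $h_j(x):=h(j\,x\cdot n)$. For every $\Psi\in L^2(\R^d;\R^{d\times d})$,
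\begin{equation}\label{eq:osc}
\mathcal P(h_j\Psi)-h_j\,(\Psi n)\otimes n\to0\qquad\text{in }L^2\text{ as }j\to\infty .
\end{equation}
Indeed, $\mathcal P$ acts in Fourier variables as right multiplication by $\xi\otimes\xi/|\xi|^2$. If $h$ is replaced by a nonconstant exponential, \eqref{eq:osc} follows by dominated convergence. The general case follows by approximating $h$ in $L^2(0,1)$ by trigonometric polynomials.

Let $H$ be a periodic primitive of $h$. By mollifying $j^{-1}H(j\,x\cdot n)$ and cutting it off near $\partial B$, we find $\phi_j\in C_c^\infty(B)$ such that $|\nabla\phi_j|\le2$ and $\nabla\phi_j-h_jn\to0$ in measure on $B$. Then $U_j(t,x):=c(t)\phi_j(x)$ is a cycle on $[0,N]$. Denote its solution and source by $Z_j$ and $\mathcal S_jG$.

Extend $a$ and $Q_1-Q_2$ by zero, and put $\tilde Z_j:=Z+h_j\,a\otimes n$. By \eqref{eq:osc}, we have $\tilde Z_j-\mathcal P\tilde Z_j\to0$ in $C^1([0,N];L^2)$. Outside a set of vanishing measure in $B$, the matrix $\Id+\nabla U_j$ is close to $F_1$ where $h_j=1$ and close to $F_2$ elsewhere, and likewise for the time derivatives. Inserting $\mathcal P\tilde Z_j$ into the expression for $Q$ in \eqref{eq:lin} therefore gives
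\[
\overline Q+(1-\theta)h_j(Q_1-Q_2)+o(1)\qquad\text{in }C([0,N];L^2).
\]
By \eqref{eq:hom} and \eqref{eq:osc}, the projection of this field onto $\mathcal H$ tends to zero. Coercivity and Gronwall's lemma imply that $Z_j-\tilde Z_j\to0$ in $C^1([0,N];L^2)$. Since $h_j$ tends weakly* to zero, we conclude from \eqref{eq:Xi} that $\mathcal S_jG\rightharpoonup\Xi(N)$ in $L^2(B)$.

The operators $\mathcal S_j$ are bounded on $L^2(B)$ uniformly in $j$, and the unit balls of $V$ and $C^1(\overline B)$ are precompact in $L^2(B)$. Hence $\int_B(\mathcal S_jG-\Xi(N)):\Psi\di x\to0$ uniformly for $G$ and $\Psi$ in these balls. This proves \eqref{eq:amp} for $U_j$ with $j$ large.
\end{proof}

\section{Construction of the solutions}\label{sec:construction}

We begin with two properties of the linear part of the model. Put $\bA_*(x):=\bA(x,\nabla y_*(0,x))$.

\begin{lemma}[Korn's inequality and maximal regularity]\label{lem:basic}
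\begin{itemize}
\item[(i)] For every motion $y$ there is a constant $C$ such that
\[
\|\nabla\varphi\|_{L^2}^2\le C\int_\Omega\bA(x,\nabla y(t))\nabla\varphi:\nabla\varphi\di x\qquad\text{for all $t$ and all }\varphi\in H_0^1(\Omega).
\]
\item[(ii)] Let $p\in(1,\infty)$, $t\le1$ and $e\in L^2(0,t;L^p(\Omega))$. The problem
\[
\rho\dot v-\diver(\bA_*\nabla v)=e,\qquad v|_{\partial\Omega}=0,\qquad\rho v(0)=0
\]
has a unique solution in $L^2(0,t;W^{2,p})$. It satisfies $\|v\|_{L^2(0,t;W^{2,p})}\le C_p\|e\|_{L^2(0,t;L^p)}$ with $C_p$ independent of $t$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), write $\varphi=\psi\circ y(t)$ and $F=\nabla y(t)$. Then $F^T\nabla\varphi+\nabla\varphi^TF=F^T(\nabla\psi+\nabla\psi^T)F$, and the claim follows from Korn's first inequality on $y(t,\Omega)$. The operator in (ii) has smooth coefficients, is symmetric and strongly elliptic, and is coercive by (i). So (ii) is the $L^p$-theory of the Dirichlet problem, see \cite{ADN} for $\rho=0$ and \cite{DHP} for $\rho>0$.
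\end{proof}

A linear change of the reference configuration multiplies $\rho$, $W$, $R$ and $f$ by a constant and replaces $\dot\bC$ by $F_*^T\dot\bC F_*$ for a fixed matrix $F_*$. This preserves our assumptions. We may therefore suppose that $0\in\Omega$ and $\nabla y_*(0,0)=\Id$. We apply Section~\ref{sec:cycles} to the tensor $\bD(0)$. Here $\eps_0\le\eps/2$ is chosen small in terms of $y_*$ and of the constants in Lemma~\ref{lem:basic}, as required below.

\subsection{The chain of amplifiers}
For $r\in(0,\frac18]$, let
\[
x_k:=2^{-k}x_0,\qquad r_k:=2^{-k}r,\qquad B_k:=x_k+r_kB .
\]
These balls are disjoint. For a field $G$ on $B_k$, we write $G^{(k)}(\xi):=G(x_k+r_k\xi)$ for $\xi\in B$. If a cycle acts in $B_{k+i}$ on an incident field $G\in V$, then the field which it leaves on $B_k$ is
\begin{align*}
(\mathcal T_iG)(\xi)&:=(\mathcal G\mathcal SG)\big((2^i-1)r^{-1}x_0+2^i\xi\big)\\
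&\;=r^d\int_B\sK\big((2^i-1)x_0+r(2^i\xi-\xi')\big)\,\mathcal SG(\xi')\di\xi'.
\end{align*}
Put $\Psi_0:=\sK(x_0)\Sigma/\ell(\sK(x_0)\Sigma)$, and define the rank-one projection $\Pi G:=\ell(\fint_BG)\Psi_0$ on $V$.

\begin{lemma}[Linear recursion]\label{lem:rec}
There exist $r$, a cycle $U$, and $\Lambda\ge8$ with the following property. Let $k_0\in\mathbb N$ and $\omega_k:=\Lambda^{k-k_0}$. For every $\sigma\in\R$ and every sequence $(e_k)_{k\ge k_0}$ in $V$ with $\sup_k\omega_k\|e_k\|_V<\infty$, the system
\begin{equation}\label{eq:rec}
G_k=\sum_{i\ge1}\mathcal T_iG_{k+i}+e_k\quad(k\ge k_0),\qquad\ell\Big(\fint_BG_{k_0}\Big)=\sigma
\end{equation}
has a solution, depending linearly on the data, with
\[
\sup_k\omega_k\|G_k\|_V\le C\big(|\sigma|+\sup_k\omega_k\|e_k\|_V\big).
\]
\end{lemma}

\begin{proof}
In this proof $C$ does not depend on $r$ or on the cycle. The argument of $\sK$ in the formula for $\mathcal T_i$ has modulus at least $2^{i-2}$. So the kernel is bounded in $C^2(\overline B\times\overline B)$, uniformly in $i$ and $r$. For $i=1$ it differs from the constant $\sK(x_0)$ by $O(r)$ in this norm. Take a cycle as in Proposition~\ref{prop:amp}, and put $\Gamma':=\Gamma r^d|B|\,\ell(\sK(x_0)\Sigma)$. Then, in the operator norm of $V$,
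\[
\|\mathcal T_1-\Gamma'\Pi\|\le Cr|\Gamma'|,\qquad\|\mathcal T_i\|\le C|\Gamma'|\quad(i\ge1).
\]
By Lemma~\ref{lem:layer}(ii), we can choose $\Gamma_0$ so that $|\Gamma'|\ge r^{-3/2}$. Set $\Lambda:=\sqrt r\,|\Gamma'|\ge1/r$. For $H_k:=\omega_kG_k$, the recursion becomes
\[
H_k=\pm r^{-1/2}\,\Pi H_{k+1}+(\mathcal RH)_k+\omega_ke_k,
\]
where $\pm$ is the sign of $\Gamma'$. The norm of $\mathcal R$ on $\ell^\infty(V)$ is at most $C\sqrt r+C|\Gamma'|\Lambda^{-2}\le C\sqrt r$.

If $\mathcal R$ is dropped, the solution is given by
\[
(I-\Pi)H_k=(I-\Pi)\omega_ke_k,\qquad\Pi H_{k_0}=\sigma\Psi_0,\qquad\Pi H_{k+1}=\pm\sqrt r\,\Pi(H_k-\omega_ke_k).
\]
It is bounded by $C(|\sigma|+\sup_k\omega_k\|e_k\|_V)$. For small $r$, a Neumann series takes care of $\mathcal R$.
\end{proof}

We fix $r$, $U$ and $\Lambda$. From here on, $M$ denotes constants which may depend on all the choices made so far, but not on $k$ or on the large integer $k_0$. For $k\ge k_0$, let
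\[
\tau_k:=\frac1{k\log^2k},\qquad t_k:=\sum_{j>k}\tau_j,\qquad I_k:=[t_k,t_{k-1}],\qquad T:=t_{k_0-1}.
\]
Thus $|I_k|=\tau_k\le2\tau_{k+1}$, and $T\to0$ as $k_0\to\infty$. We run the cycle in $B_k$ during $I_k$:
\begin{equation}\label{eq:base}
\bar y:=y_*+u,\qquad u(t,x):=r_k\,U\Big(\frac{t-t_k}{\tau_k},\frac{x-x_k}{r_k}\Big)\quad\text{for }t\in I_k .
\end{equation}
Let $f_*+g$ be the force for which $\bar y$ solves \eqref{eq:main}. We abbreviate
\begin{align*}
\bar\bA&:=\bA(x,\nabla\bar y), & \bar\bB&:=\bB(x,\nabla\bar y,\nabla\dot{\bar y}),\\
\bA^\circ&:=\bA(0,\Id+\nabla u), & \bB^\circ&:=\bB(0,\Id+\nabla u,\nabla\dot u).
\end{align*}

\subsection{Linear estimates}
We measure displacements $z$ and forces $e$ on $\Omega$ at the scale $r_k$ by
\begin{align*}
\|z\|_k&:=r_k^{-d/2}\|\nabla z\|_{L^2}+r_k^{1-d/p}\|\nabla^2z\|_{L^p},\\
\|e\|_k^*&:=r_k^{-d/2}\|e\|_{H^{-1}}+r_k^{1-d/p}\|e\|_{L^p}.
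\end{align*}
Clearly $\|z\|_k\le2\|z\|_{k+1}$. Morrey's inequality at the scale $r_k$ gives
\begin{equation}\label{eq:morrey}
\|\nabla z\|_{L^\infty}+\|(\nabla z)^{(k)}\|_V\le C\|z\|_k .
\end{equation}
Let $\mathcal X$ be the Banach space of velocities $v\colon(0,T)\to W^{2,p}\cap H_0^1$ with finite norm
\[
\|v\|_{\mathcal X}:=\sup_{k\ge k_0}\omega_k\Big(\tau_k\int_{I_k}\|v(t)\|_k^2\di t\Big)^{1/2}.
\]
The space $\mathcal Y$ of forces is defined in the same way with $\|\cdot\|_k^*$. Since $\Lambda\ge8$,
\begin{equation}\label{eq:sum}
\sum_{j\ge k}r_j^b\,\tau_j^{-1/2}\omega_j^{-1}\le2\,r_k^b\,\tau_k^{-1/2}\omega_k^{-1}\qquad\text{for all }b\ge-1 .
\end{equation}
In particular, $\mathcal X\subset L^2(0,T;W^{2,p})$ and $\mathcal Y\subset L^2(0,T;L^p)$. For $v\in\mathcal X$ we always write $w(t):=\int_0^tv\di s$. Then
\begin{equation}\label{eq:w}
\|w(t)\|_k\le\sum_{j\ge k}2^{j-k}\omega_j^{-1}\|v\|_{\mathcal X}\le2\omega_k^{-1}\|v\|_{\mathcal X}\qquad\text{for }t\in I_k .
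\end{equation}

\begin{lemma}[Estimate for the remainder]\label{lem:par}
Let $k_0$ be large. For $e\in\mathcal Y$, the solution $\tilde v=:\mathcal Le$ of
\[
\rho\,\partial_t\tilde v-\diver(\bar\bA\nabla\tilde v)=e,\qquad\tilde v|_{\partial\Omega}=0,\qquad\rho\tilde v(0)=0
\]
satisfies $\|\mathcal Le\|_{\mathcal X}\le M\|e\|_{\mathcal Y}$.
\end{lemma}

\begin{proof}
On $I_j$ we have
\[
|\bar\bA-\bA_*|\le C(\eps_0+T),\qquad|\nabla(\bar\bA-\bA_*)|\le CT+Mr_j^{-1}\mathbf 1_{B_j},
\]
where $C$ does not depend on $\eps_0$ or on the cycle. For small $\eps_0$ and $T$, the tensor $\bar\bA$ is therefore uniformly coercive on $H_0^1$, and the weak solution exists and is unique. By approximation, we may assume that $e$ vanishes near $t=0$. Then only smooth coefficients are involved, and $\tilde v\in L^2(0,T;W^{2,p})$. We normalize $\|e\|_{\mathcal Y}=1$.

The energy estimate and \eqref{eq:sum} yield
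\begin{equation}\label{eq:en}
\|\nabla\tilde v\|_{L^2(0,t_{k-1};L^2)}\le C\|e\|_{L^2(0,t_{k-1};H^{-1})}\le Cr_k^{d/2}\tau_k^{-1/2}\omega_k^{-1}.
\end{equation}
Interpolation on $B_j$ shows that, for small $\eps_0$ and $T$ and for $t\in I_j$,
\[
\big\|\diver\big((\bar\bA-\bA_*)\nabla\tilde v\big)\big\|_{L^p}\le\frac1{2C_p}\|\tilde v\|_{W^{2,p}}+Mr_j^{d/p-1-d/2}\|\nabla\tilde v\|_{L^2}.
\]
We apply Lemma~\ref{lem:basic}(ii) on $(0,t_{k-1})$ and absorb the first term on the right. Using \eqref{eq:en} on each $I_j$, and then \eqref{eq:sum}, we obtain
\[
\|\tilde v\|_{L^2(0,t_{k-1};W^{2,p})}\le M\sum_{j\ge k}r_j^{d/p-1}\tau_j^{-1/2}\omega_j^{-1}\le Mr_k^{d/p-1}\tau_k^{-1/2}\omega_k^{-1}.
\]
Together with \eqref{eq:en}, this is the claim.
\end{proof}

Next, we introduce the purely viscous response to a given strain field. For $t\in I_k$ and a field $G$ on $B_k$ with $G^{(k)}\in V$, let $K(t)G$ be the solution $z$, decaying at infinity, of
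\begin{equation}\label{eq:K}
\diver\big(\bA^\circ\nabla z+\bB^\circ G\big)=0\qquad\text{in }\R^d .
\end{equation}
After rescaling, this is an elliptic system with smooth coefficients that do not depend on $k$. Moreover, $\diver(\bA_0\nabla z)$ is the divergence of a field compactly supported in $B_k$. Interior regularity and the representation by the fundamental solution give
\begin{equation}\label{eq:Kest}
\begin{aligned}
\|r_k^{-1}z(x_k+r_k\,\cdot)\|_{W^{2,p}(2B)}&\le M\tau_k^{-1}\|G^{(k)}\|_V,\\
|\nabla^iz(x)|&\le M\tau_k^{-1}r_k^d\,|x-x_k|^{1-d-i}\|G^{(k)}\|_V
\end{aligned}
\end{equation}
for $|x-x_k|\ge2r_k$ and $i\le2$. The same bounds hold for $\tau_k\,\partial_tK(t)G$. Note that $K(t)=0$ near the endpoints of $I_k$.

Fix $\zeta\in C_c^\infty(\Omega)$ with $\zeta=1$ near the origin. For large $k_0$, all the balls $B_k$ lie well inside $\{\zeta=1\}$. Then \eqref{eq:Kest} implies
\begin{equation}\label{eq:Kk}
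\|\zeta K(t)G\|_k\le M\tau_k^{-1}\|G^{(k)}\|_V .
\end{equation}
We write $Kw$ for the function $t\mapsto K(t)\nabla w(t)$.

\begin{lemma}[The unstable direction]\label{lem:unstable}
There is a linear map $\mathcal U\colon\R\times\mathcal X\to\mathcal X$ of norm at most $M$ such that $v=\mathcal U(\sigma,\tilde v)$ satisfies
\begin{equation}\label{eq:U}
v=\zeta Kw+\tilde v,\qquad\ell\Big(\fint_{B_{k_0}}\nabla w(t_{k_0})\di x\Big)=\sigma .
\end{equation}
\end{lemma}

\begin{proof}
Let $(G_k)_k$ be a sequence in $V$ with $\sup_k\omega_k\|G_k\|_V<\infty$. On $I_k\times B_k$, we solve the linear ordinary differential equation
\[
\partial_tH=\nabla K(t)H+\nabla\tilde v,\qquad H(t_k)^{(k)}=G_k .
\]
By \eqref{eq:morrey}, \eqref{eq:Kest} and Gronwall's lemma, $\|H(t)^{(k)}\|_V\le M(\|G_k\|_V+\omega_k^{-1}\|\tilde v\|_{\mathcal X})$ on $I_k$. Define $v:=\zeta K(t)H+\tilde v$ on $I_k$. Then \eqref{eq:Kk} gives
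\[
\|v\|_{\mathcal X}\le M\big(\sup_k\omega_k\|G_k\|_V+\|\tilde v\|_{\mathcal X}\big).
\]
On $I_k\times B_k$ we have $\partial_t\nabla w=\partial_tH$. Hence the first identity in \eqref{eq:U} holds as soon as $(\nabla w(t_k))^{(k)}=G_k$ for all $k$.

If $\tilde v=0$, the evolution on $I_k$ is a rescaled copy of \eqref{eq:lin} with incident field $G_k$. By linearity,
\[
(\nabla w(t_k))^{(k)}=\sum_{i\ge1}\mathcal T_iG_{k+i}+e_k,
\]
where $e_k$ is the value of the left-hand side when all $G_j$ are zero. By \eqref{eq:morrey} and \eqref{eq:w}, we have $\omega_k\|e_k\|_V\le M\|\tilde v\|_{\mathcal X}$. It remains to take for $(G_k)_k$ the solution of \eqref{eq:rec} provided by Lemma~\ref{lem:rec}.
\end{proof}

\subsection{The nonlinear problem}
The motion $\bar y+w$ solves \eqref{eq:main} with the same force as $\bar y$ if and only if
\begin{equation}\label{eq:diff}
\rho\,\partial_tv=\diver\big(\bar\bA\nabla v+\bar\bB\nabla w+\mathcal N(v)\big),
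\end{equation}
where
\begin{align*}
\mathcal N(v):={}&\big(\bA(x,\nabla\bar y+\nabla w)-\bar\bA\big)\big(\nabla v+\nabla\dot{\bar y}\big)-\bar\bB\nabla w\\
&+\partial_FW(x,\nabla\bar y+\nabla w)-\partial_FW(x,\nabla\bar y).
\end{align*}
Put $\tilde v:=v-\zeta Kw$. In view of \eqref{eq:K}, equation \eqref{eq:diff} is equivalent to
\[
\rho\,\partial_t\tilde v-\diver(\bar\bA\nabla\tilde v)=\mathcal E(v),
\]
where $\mathcal E=\mathcal E_1+\dots+\mathcal E_4$ is given by
\begin{align*}
\mathcal E_1(v)&:=-\rho\,\zeta\,\partial_t(Kw),\\
\mathcal E_2(v)&:=\diver\big(\bA_0\nabla((\zeta-1)Kw)\big),\\
\mathcal E_3(v)&:=\diver\big((\bar\bA-\bA^\circ)\nabla(\zeta Kw)+(\bar\bB-\bB^\circ)\nabla w\big),\\
\mathcal E_4(v)&:=\diver\mathcal N(v).
\end{align*}

\begin{lemma}[Smallness of the errors]\label{lem:err}
Let $\kappa:=T+\sup_{k\ge k_0}r_k^{1/2}/\tau_k$, and let $\delta>0$ be small, independently of $k_0$. Then $\mathcal E(0)=0$, and
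\[
\|\mathcal E(v_1)-\mathcal E(v_2)\|_{\mathcal Y}\le M(\kappa+\delta)\|v_1-v_2\|_{\mathcal X}\qquad\text{if }\|v_1\|_{\mathcal X},\|v_2\|_{\mathcal X}\le\delta .
\]
\end{lemma}

\begin{proof}
Let $t\in I_k$ and $[v]_k:=\|v\|_k+\tau_k^{-1}\|w\|_k$. By \eqref{eq:w},
\begin{equation}\label{eq:br}
\omega_k\Big(\tau_k\int_{I_k}[v]_k^2\di t\Big)^{1/2}\le3\|v\|_{\mathcal X}.
\end{equation}
The first three errors are linear, so it suffices to bound them by $M\kappa[v]_k$ in the norm $\|\cdot\|_k^*$. For the weight $\chi_k(x):=r_k(1+|x-x_k|/r_k)^{1-d}$ we have
\begin{equation}\label{eq:chi}
r_k^{-d/2}\|\chi_k\|_{L^2(\Omega)}\le Mr_k|\log r_k|^{1/2}\le Mr_k^{1/2},\qquad r_k^{1-d/p}\|\chi_k\|_{L^p(\Omega)}\le Mr_k^2 .
\end{equation}
By \eqref{eq:Kest}, $|\partial_t(Kw)|\le M\tau_k^{-1}\chi_k[v]_k$. Hence $\|\mathcal E_1\|_k^*\le Mr_k^{1/2}\tau_k^{-1}[v]_k$. On the set where $\zeta\ne1$, the field $Kw$ and its first two derivatives are bounded by $Mr_k^d[v]_k$. This gives $\|\mathcal E_2\|_k^*\le Mr_k^{d/2}[v]_k$.

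For $\mathcal E_3$ we use $|\nabla y_*-\Id|\le C(T+|x|)$ and the linearity of $\bB$ in the rate. These imply
\begin{align*}
|\bar\bA-\bA^\circ|&\le M(T+|x|),\\
|\nabla(\bar\bA-\bA^\circ)|&\le M+MTr_k^{-1}\mathbf 1_{B_k},\\
|\bar\bB-\bB^\circ|+r_k|\nabla(\bar\bB-\bB^\circ)|&\le M+M(T+r_k)\tau_k^{-1}\mathbf 1_{B_k},
\end{align*}
and $|\nabla(\bar\bB-\bB^\circ)|\le M$ outside $B_k$. By \eqref{eq:Kest} and \eqref{eq:chi}, the factor $|x|$ gains at least $r_k^{1/2}$ when it multiplies derivatives of $\zeta Kw$. Together with \eqref{eq:morrey} and \eqref{eq:Kk}, we get $\|\mathcal E_3\|_k^*\le M(T+r_k^{1/2}+\tau_k)[v]_k$. Note that $\tau_k\le T$.

We turn to $\mathcal E_4$. By Morrey's inequality, the norm $r_k^{-d/2}\|G\|_{L^2}+r_k^{1-d/p}\|\nabla G\|_{L^p}$ is submultiplicative up to a constant, and it controls $\|\diver G\|_k^*$. The field $\tau_k\nabla\dot{\bar y}$ and smooth functions of $(x,\nabla\bar y+\nabla w)$ are multipliers for this norm, with bound $M$. Here we use that $\|w\|_k\le2\delta$, so that $\nabla\bar y+\nabla w$ stays in a compact subset of $GL^+(d)$. The viscous part of $\mathcal N$ is at least quadratic, by the definition of $\bar\bB$. Taylor's formula therefore yields
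\[
\|\mathcal E_4(v_1)-\mathcal E_4(v_2)\|_k^*\le M\delta\,[v_1-v_2]_k+M\big(1+\|v_1\|_k+\|v_2\|_k\big)\|w_1-w_2\|_k .
\]
By \eqref{eq:w} and \eqref{eq:br}, the right-hand side contributes at most $M(\delta+\tau_k)\|v_1-v_2\|_{\mathcal X}$ to the norm in $\mathcal Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:non}]
\emph{Step 1 (Fixed point):}
We have $\kappa\to0$ as $k_0\to\infty$. By Lemmas~\ref{lem:par}--\ref{lem:err}, we can first fix $\delta$ small and then $k_0$ large such that
\[
v\mapsto\mathcal U\big(\sigma,\mathcal L\mathcal E(v)\big)
\]
has Lipschitz constant at most $\frac12$ on the closed ball of radius $\delta$ in $\mathcal X$. It sends $0$ to an element of norm at most $M|\sigma|$. Hence it has a unique fixed point $v^\sigma$ in this ball if $|\sigma|\le\sigma_0:=\delta/(2M)$, and $v^0=0$. By \eqref{eq:U}, we have $v^\sigma-\zeta Kw^\sigma=\mathcal L\mathcal E(v^\sigma)$. Thus $v^\sigma$ solves \eqref{eq:diff}. We put $y^\sigma:=\bar y+w^\sigma$.

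\emph{Step 2 (The force and the solution $y^0$):}
For $t\in I_k$, the functions $u$ and $g$ are supported in $B_k$, and they vanish near the endpoints of $I_k$. By \eqref{eq:base}, for all $j\ge0$,
\[
\|\partial_t^jg(t)\|_{L^q}+\|\partial_t^ju(t)\|_{W^{2,q}}\le M_j\,r_k^{d/q-1}\tau_k^{-j-2}.
\]
For $q<d$ the right-hand side tends to zero as $k\to\infty$, exponentially fast. After extending $g$ by zero and increasing $k_0$, we obtain (ii) and $T<\eps$. The only singular point is $(0,0)$. Moreover, for $t\in I_k$,
\[
\int_\Omega\exp\big(|\nabla\dot{\bar y}|^\vartheta\big)\di x\le M+Mr_k^d\exp\big((Mk\log^2k)^\vartheta\big).
\]
This is bounded in $k$ if $\vartheta<1$, which proves (iv).

\emph{Step 3 (Conclusion):}
By \eqref{eq:morrey} and \eqref{eq:w}, we have $|\nabla y^\sigma-\nabla y_*|\le\eps_0+C\delta\le\eps$ for small $\delta$. Since $\mathcal X\subset L^2(0,T;W^{2,p})$, the remaining claims of (iii) follow from Step 2. The map $y^\sigma(t)\circ y_*(t)^{-1}$, extended by the identity to $\R^d$, differs from the identity by a map with small Lipschitz constant. Hence $y^\sigma$ is a motion. Its data are those of $y_*$, because $\rho\,(\mathcal L\mathcal E(v^\sigma))(0)=0$ and because $u$, $\dot u$, $w^\sigma$ and $\zeta Kw^\sigma$ tend to zero in $L^2(\Omega)$ as $t\to0$.

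By \eqref{eq:U}, the solutions $y^\sigma$ and $y^{\sigma'}$ differ at time $t_{k_0}$ if $\sigma\ne\sigma'$. Suppose that they agreed on some interval $(0,t)$. As $\partial_t\nabla y^\sigma\in L^2(t/2,T;L^\infty)$, Theorem~\ref{thm:uni}(i), proved independently below, would imply that they agree on $[t/2,T]$. This contradiction shows (i).
\end{proof}

\section{Uniqueness}\label{sec:unique}

\begin{proof}[Proof of Theorem~\ref{thm:uni}]
We start with (i). The difference $w:=\tilde y-y$ satisfies
\[
\rho\,\partial_t\dot w-\diver\big(\bA(x,\nabla\tilde y)\nabla\dot w\big)=\diver H,\qquad|H|\le C(1+m+h)|\nabla w| ,
\]
because $\nabla y$ and $\nabla\tilde y$ take values in a compact subset of $GL^+(d)$. In particular, $\nabla w$ is bounded. For $\nu\ge1$ we use
\[
h\le\nu+(h-\nu)^+,\qquad\|(h-\nu)^+\|_{L^2((0,T)\times\Omega)}\le Ce^{-a\nu/2}.
\]
For $\mu>0$, put
\[
J:=\|e^{-\mu t}\nabla\dot w\|_{L^2((0,T)\times\Omega)},\qquad\Phi(t):=e^{-\mu t}\|\nabla w(t)\|_{L^2}.
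\]
As $w(0)=0$, Young's convolution inequality gives $\|\Phi\|_{L^2(0,T)}\le J/\mu$ and $\|\Phi\|_{L^\infty(0,T)}\le J/\sqrt\mu$.

We test the equation with $e^{-2\mu t}\dot w$. The inertial term is nonnegative after integration in time. By Lemma~\ref{lem:basic}(i), we find
\[
J\le C_1\Big(\frac\nu\mu+\frac{\|1+m\|_{L^2(0,T)}}{\sqrt\mu}\Big)J+Ce^{-a\nu/2},
\]
with constants independent of $\nu$ and $\mu$. Choose $\mu=4C_1\nu$. For large $\nu$, the first term on the right can be absorbed, and we obtain
\[
\|\nabla\dot w\|_{L^2((0,t)\times\Omega)}\le Ce^{(4C_1t-a/2)\nu}.
\]
Letting $\nu\to\infty$, we see that $w=0$ for $t\le a/(16C_1)$. The length of this interval does not depend on the starting time, so finitely many repetitions prove (i).

For (ii), we look for a solution $y=y_*+w$ with $v=\dot w\in L^2(0,T;W^{2,q}\cap H_0^1)$. The equation reads
\[
\rho\dot v-\diver(\bA_*\nabla v)=f-f_*+\diver H(v),
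\]
where
\begin{align*}
H(v):={}&\big(\bA(x,\nabla y)-\bA_*\big)\nabla v+\big(\bA(x,\nabla y)-\bA(x,\nabla y_*)\big)\nabla\dot y_*\\
&+\partial_FW(x,\nabla y)-\partial_FW(x,\nabla y_*).
\end{align*}
We have $H(0)=0$ and $\|w\|_{L^\infty(0,T;W^{2,q})}\le\sqrt T\|v\|_{L^2(0,T;W^{2,q})}$, and $W^{1,q}(\Omega)$ is an algebra. Hence, on any fixed ball and for small $T$, the map $v\mapsto\diver H(v)$ is Lipschitz with values in $L^2(0,T;L^q)$ and with constant $O(\sqrt T)$. Lemma~\ref{lem:basic}(ii) and the contraction principle provide a solution for small $T$. As in Step~3 of the previous proof, it is a motion. It satisfies $\partial_t\nabla y\in L^2(0,T;L^\infty)$, so by (i) it is the only weak solution with these data.
\end{proof}

\end{document}
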